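\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathfrak U}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Short Proofs of the Spectral and Density Criteria for
Universal Sampling of Positive Operator Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
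A locally finite set $T\subset[0,\infty)$ is universal if every positive
operator system that is exactly observable at the nonnegative integers is
exactly observable on $T$. Wu characterized these sets by uniform bounds on
radial Stein--Pick cones, and proved that a set with a natural density $d(T)$
is universal exactly when $0\in T$ and $0<d(T)<\infty$. We give short proofs
of both criteria in their full generality. The first follows from an explicit
rounding of the operator that preserves the Stein inequality. The second
follows by cutting the time axis at one point, with no analysis of Gramians
near the spectral boundary. We also recover Wu's clustered counterexample by
counting linear equations, and his theorem on a fixed number of spectral
values from the mean value theorem. Apart from the spectral theorem and basic
real analysis, the only result used without proof is M\"untz's theorem.
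\end{abstract}

\section{Introduction}

A set of samples allows stable reconstruction when it satisfies a pair of
frame inequalities \cite{DS}, and for bandlimited functions this is closely
tied to its density \cite{Landau}. In dynamical sampling the unknown is the
initial state of an evolution, and the samples are spread over time
\cite{ACMT,Survey}. The corresponding problem is to decide which sets of
times allow stable reconstruction.

In this paper a \emph{system} is a pair $(A,C)$ of bounded operators
$A:H\to H$ and $C:H\to Y$, where $H,Y$ are separable complex Hilbert spaces
and $A\geq0$. We put $\N=\{0,1,2,\ldots\}$, $A^0=I$, and $0^0=1$. Every time
set $T\subset[0,\infty)$ is assumed locally finite, so that
$N_T(R)=\#(T\cap[0,R])<\infty$. Write
\[
F_x(t)=\|CA^tx\|^2,\qquad Q_T(x)=\sum_{t\in T}F_x(t)\in[0,\infty].
\]
For $0<\alpha\leq\beta<\infty$, the system has \emph{$T$-bounds
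$(\alpha,\beta)$} if
\[
\alpha\|x\|^2\leq Q_T(x)\leq\beta\|x\|^2,\qquad x\in H.
\]
It is \emph{exactly observable on $T$} if it has some $T$-bounds, and
\emph{Bessel on $T$} if the upper inequality holds for some $\beta$. When
$Cx=\langle x,g\rangle$, exact observability says that $\{A^tg\}_{t\in T}$ is
a frame. For diagonal $A$ on $\ell^2$ and $T=\N$, such a frame is called a
Carleson frame. The set $T$ is \emph{universal}, written $T\in\U$, if every
system that is exactly observable on $\N$ is exactly observable on $T$.

The main theorem of Wu \cite[Theorem~2.9]{Wu} describes $\U$ by matrix
inequalities:
\[
T\in\U\quad\Longleftrightarrow\quad
T\text{ preserves bounds uniformly on radial Stein--Pick cones}.
\]
The substantial direction passes from matrices to arbitrary systems. In
\cite{Wu} the upper and lower bounds are obtained by two separate arguments
by contradiction. Each shrinks $A$ to make the Stein inequality strict and
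then perturbs it a second time, and the lower bound also needs a continuity
lemma for Gramians. In Theorem~\ref{thm:main} we replace these steps by the
single formula
\[
A_k=\frac{\lfloor kA\rfloor}{k+\sqrt{b/a}},
\]
where $(a,b)$ are the $\N$-bounds. The triangle inequality shows that $A_k$
satisfies the Stein inequality for the Gramian of the original system. Both
bounds then follow together by dominated convergence, with no loss in the
constants.

Wu's second criterion \cite[Theorem~4.10]{Wu} applies when
$d(T)=\lim_{R\to\infty}N_T(R)/R$ exists:
\[
T\in\U\quad\Longleftrightarrow\quad 0\in T\ \text{ and }\ 0<d(T)<\infty.
\]
His proof splits the spectrum. It compares the integer, continuous, and
sampled Gramians near the spectral point $1$, and then recovers the rest of
the space by a cutoff argument. We split time instead
(Proposition~\ref{prop:comparison}). A variation estimate compares the late
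samples. The early samples are finite in number, so M\"untz's theorem
controls them directly. The Gramian comparisons and the cutoff argument are
no longer needed, and the same few lines give stability under sublinear
changes of $N_T$.

Universality implies
\begin{equation}\label{eq:linear}
0\in T\quad\text{and}\quad N_T(R)\asymp R\quad(R\to\infty).
\end{equation}
Wu showed that \eqref{eq:linear} suffices for commuting systems and gives
uniform bounds for each fixed number of spectral values, but does not imply
universality. Section~\ref{sec:linear} reproves these facts. For the
counterexample, a dimension count replaces the zero of a special function,
the scaling limits, and the gluing of finite models used in \cite{Wu}. For a
fixed number of spectral values, an elementary extrapolation inequality
replaces a compactness argument over several spectral scales. We do not
treat the further results of \cite{Wu}, such as the implication from $T$ back
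to $\N$, the lattice discrepancy estimates, and the extensions to normal
operators.

The problem grew out of the redundancy of Carleson frames. Regular
subsequences were studied in \cite{CHPS}. Krishtal and Miller treated one
sample per block, using M\"untz's theorem \cite{KM}, and later obtained a
natural density criterion for block diagonal Carleson frames \cite{KMblock}.
Gallardo-Guti\'errez and Partington \cite{GP} showed that the M\"untz
condition alone does not preserve frames. Oussa \cite[Theorem~3.1]{Oussa}
characterized the sampling sets of a given positive Carleson frame among
sets with bounded counts on unit intervals.

The criteria proved here are Wu's, and so are several ingredients: the
direct sum argument, compression to a cyclic subspace, the scalar tests, and
the variation estimate \cite[Lemma~4.3]{Wu}. We prove each of them, using at
some points the streamlined forms in his sequel \cite[Section~2]{Wu2}. That
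paper also applies a dimension count in Toeplitz models to bound the number
of times in a weighted design. Our counterexample applies this idea to
clusters. The closest precedent for our density argument is the note of
Christensen, Hasannasab, and Stoeva \cite{CHS}, who add finitely many vectors
to a sampled Carleson frame and then remove them by M\"untz's theorem. They
use the fact that a frame with finitely many vectors deleted is a frame or is
incomplete. This does not apply when $C$ has infinite rank, and we use
instead a norm approximation whose error is absorbed by the lower bound. A
similar absorption appears for continuous time in
\cite[Theorem~2.1]{Oussa}.

Section~\ref{sec:stein} proves the Stein--Pick criterion.
Section~\ref{sec:density}, which uses only Lemma~\ref{lem:stein} from it,
proves the Bessel, density, and stability criteria.
Section~\ref{sec:linear} examines condition \eqref{eq:linear}.

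\section{Spectral rounding and the Stein--Pick criterion}\label{sec:stein}

Let $E$ denote the spectral measure of $A$. To establish $T$-bounds it is
enough to check them on a dense subspace. Indeed, the upper bound extends to
$H$ by Fatou's lemma. The seminorm $Q_T^{1/2}$ is then continuous, so the
lower bound extends too.

The following facts are standard; see \cite{CMPP} and
\cite[Lemma~2.1]{Wu2}.

\begin{lemma}\label{lem:stein}
If $(A,C)$ has $\N$-bounds $(a,b)$, then its Gramian
$S=\sum_{n\geq0}A^nC^*CA^n$ satisfies
\[
aI\leq S\leq bI,\qquad S-ASA=C^*C.
\]
Moreover, $E([1,\infty))=0$. In particular, $\|A\|\leq1$ and
$\|C\|^2\leq b$.
\end{lemma}

\begin{proof}
The series converges strongly and $\langle Sx,x\rangle=Q_\N(x)$. Removing
its first term leaves $ASA$. Finally,
$a\|E([1,\infty))x\|^2\leq a\|A^nx\|^2\leq\sum_{k\geq n}F_x(k)\to0$ as
$n\to\infty$.
\end{proof}

For $0\leq z<1$ put $\Phi_T(z)=(1-z)\sum_{t\in T}z^t$. Given
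$\lambda\in[0,1)^m$ and a block matrix $S=[S_{ij}]$ on
$\bigoplus_{i=1}^m\mathbb C^{d_i}$, put
\[
D_\lambda(S)=[(1-\lambda_i\lambda_j)S_{ij}],\qquad
M_T^\lambda(S)=[\Phi_T(\lambda_i\lambda_j)S_{ij}].
\]
The \emph{radial Stein--Pick cone} consists of the matrices $S\geq0$ with
$D_\lambda(S)\geq0$.

\begin{definition}\label{def:cones}
The set $T$ \emph{preserves bounds uniformly on radial Stein--Pick cones} if
$\Phi_T$ is finite on $[0,1)$ and, for all $0<a\leq b<\infty$, there are
$0<\alpha\leq\beta<\infty$ such that
\begin{equation}\label{eq:cones}
aI\leq S\leq bI,\quad D_\lambda(S)\geq0
\quad\Longrightarrow\quad \alpha I\leq M_T^\lambda(S)\leq\beta I
\end{equation}
for all $m$, $d_1,\ldots,d_m$, $\lambda$, and $S$.
\end{definition}

In \cite[Definition~2.6]{Wu}, the finiteness of $\Phi_T(\lambda_i\lambda_j)$
is part of the conclusion of \eqref{eq:cones}. Taking $m=1$ shows that the
two definitions agree.

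If $\Phi_T$ is finite and $A=\diag(\lambda_1I_{d_1},\ldots,\lambda_mI_{d_m})$,
then $D_\lambda(S)=S-ASA$, and summation in each block gives
\begin{equation}\label{eq:dictionary}
\langle M_T^\lambda(S)x,x\rangle
=\sum_{t\in T}\langle(S-ASA)A^tx,A^tx\rangle.
\end{equation}

\begin{theorem}\label{thm:main}
A time set $T$ is universal if and only if it preserves bounds uniformly on
radial Stein--Pick cones. In that case the constants $(\alpha,\beta)$ in
\eqref{eq:cones} are $T$-bounds for every system with $\N$-bounds $(a,b)$.
\end{theorem}

\begin{proof}
Let $T\in\U$ and fix $a,b$. For some $j\geq1$, all systems with $\N$-bounds
$(a,b)$ have $T$-bounds $(1/j,j)$. Otherwise choose an offending system for
each $j$. Their direct sum is bounded by Lemma~\ref{lem:stein}, has
$\N$-bounds $(a,b)$, and has no $T$-bounds, which is impossible. Next, the
system $A=\sqrt z$, $C=\sqrt{1-z}$ on $\mathbb C$ has $Q_\N(1)=1$, so
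$\Phi_T(z)=Q_T(1)<\infty$. Finally, given $\lambda,S$ as on the left of
\eqref{eq:cones}, take $A=\diag(\lambda_iI_{d_i})$ and
$C=D_\lambda(S)^{1/2}$. By \eqref{eq:dictionary} and $\Phi_\N=1$, the forms
$Q_\N$ and $Q_T$ have matrices $S$ and $M_T^\lambda(S)$. Hence
\eqref{eq:cones} holds with $(\alpha,\beta)=(1/j,j)$.

Conversely, assume the property in Definition~\ref{def:cones}. Let $(A,C)$
have $\N$-bounds $(a,b)$ and Gramian $S$. Using the Borel functional
calculus, put
\[
\kappa=\sqrt{b/a},\qquad A_k=\frac{\lfloor kA\rfloor}{k+\kappa},\qquad
B_k=S-A_kSA_k,\qquad k\geq1.
\]
By Lemma~\ref{lem:stein}, $A$ is a contraction for the norm
$\|y\|_S=\langle Sy,y\rangle^{1/2}$. Since $\|\lfloor kA\rfloor-kA\|\leq1$,
\[
\|\lfloor kA\rfloor y\|_S\leq k\|y\|_S+\sqrt b\,\|y\|\leq(k+\kappa)\|y\|_S.
\]
Thus $0\leq B_k\leq bI$.

Fix $0<r<1$ and a unit vector $x\in E([0,r])H$. The spectrum of $A_k$ is a
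finite subset of $[0,1)$, so $V=\spn\{A_k^nx:n\in\N\}$ is finite dimensional
and reduces $A_k$. The compression $S_V$ of $S$ to $V$ lies between $aI$ and
$bI$, and on $V$ the operator $S_V-A_kS_VA_k$ is the compression of
$B_k\geq0$. Applying \eqref{eq:cones} and \eqref{eq:dictionary} in an
orthonormal eigenbasis of $A_k|_V$ gives
\[
\alpha\leq\sum_{t\in T}\langle B_kA_k^tx,A_k^tx\rangle\leq\beta.
\]
The functions $\lfloor k\lambda\rfloor/(k+\kappa)$ do not exceed $\lambda$
and tend to $\lambda$ uniformly on $[0,1]$. Hence the term with index $t$ is
at most $br^{2t}$ and tends to $F_x(t)$ as $k\to\infty$. As
$\Phi_T(r^2)<\infty$, dominated convergence gives
$\alpha\leq Q_T(x)\leq\beta$. The subspace $\bigcup_{r<1}E([0,r])H$ is dense
by Lemma~\ref{lem:stein}, so the system has $T$-bounds $(\alpha,\beta)$.
\end{proof}

\section{Counting criteria, natural density, and stability}\label{sec:density}

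One diagonal system gives all the necessary conditions. For sufficiency we
use one estimate for late times and one for early times.

\subsection{Scalar tests and the upper bound}

\begin{lemma}\label{lem:test}
Let $z_0=0$ and $z_j=\e^{-1/j}$ for $j\geq1$. The system
$A=\diag(\sqrt{z_j})$, $C=\diag(\sqrt{1-z_j})$ on $\ell^2(\N)$ has
$\N$-bounds $(1,1)$. If it is Bessel on $T$, then $N_T(R)=O(R)$. If it is
exactly observable on $T$, then \eqref{eq:linear} holds. In particular, every
universal set satisfies \eqref{eq:linear}.
\end{lemma}

\begin{proof}
We have $Q_T(x)=\sum_j\Phi_T(z_j)|x_j|^2$, $\Phi_\N=1$, and
$\Phi_T(0)=\ind_T(0)$. For $j\geq1$ we have $1/(2j)\leq1-z_j\leq1/j$, and
therefore
\[
\frac{N_T(j)}{2\e j}\leq\Phi_T(z_j)\leq\frac1j\sum_{t\in T}\e^{-t/j}
=\frac1j\int_0^\infty N_T(ju)\e^{-u}\dd u.
\]
If the numbers $\Phi_T(z_j)$ are bounded, then $N_T(R)\leq K(1+R)$ for some
$K$ and all $R\geq0$. If they are also at least $\alpha>0$, then $0\in T$
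and, for every $U>0$,
\[
\alpha\leq\frac{N_T(jU)}j+K\int_U^\infty(1+u)\e^{-u}\dd u.
\]
For a large fixed $U$ this gives $N_T(jU)\geq\alpha j/2$ for all $j\geq1$,
and \eqref{eq:linear} follows.
\end{proof}

The next lemma is Wu's variation estimate, stated for finite sums.

\begin{lemma}\label{lem:variation}
Let $(A,C)$ be Bessel on $\N$ with bound $b$. Let $(w_t)_{t>0}$ be real
numbers, only finitely many nonzero, with $|\sum_{t\leq s}w_t|\leq\delta s$
for all $s>0$. Then
\[
\Bigl|\sum_tw_tF_x(t)\Bigr|\leq\sqrt2\,\delta b\|x\|^2,\qquad x\in H.
\]
\end{lemma}

\begin{proof}
First, $C$ vanishes on $E([1,\infty))H$. Indeed, for $y$ in this subspace,
$y_n=A^{-n}y$ tends to $y_\infty=E(\{1\})y$, and
$\|Cy\|=\|CA^ny_n\|\leq\sqrt b\,\|y_n-y_\infty\|+\|CA^ny_\infty\|\to0$.
We may therefore restrict to $E([0,1))H$, where $A^t\to0$ strongly.

For $s>0$ let $L_s$ be the function $\lambda^s\log\lambda$, with value $0$ at
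$0$, applied to $A$. Since $\lambda^s\log^2\lambda$ is bounded on $(0,1]$,
uniformly for $s$ away from $0$, the map $s\mapsto A^s$ is continuously
differentiable in norm with derivative $L_s$. Thus $f(t)=CA^tx$ satisfies
$f'(s+u)=CA^uL_sx$ for $u\geq0$. For every $y$,
\begin{equation}\label{eq:energy}
\int_0^\infty\|CA^uy\|^2\dd u=\int_0^1Q_\N(A^uy)\dd u\leq b\|y\|^2.
\end{equation}
Take $y=L_sx$ and use $\int_0^\infty s\lambda^{2s}\log^2\lambda\dd s=1/4$ for
$0<\lambda<1$. This gives
\[
\int_0^\infty t^2\|f'(t)\|^2\dd t
=\int_0^\infty2s\int_s^\infty\|f'(t)\|^2\dd t\dd s
\leq2b\int_0^\infty s\|L_sx\|^2\dd s\leq\frac b2\|x\|^2.
\]
Since $|F_x'|\leq2\|f\|\|f'\|$, the Cauchy--Schwarz inequality and
\eqref{eq:energy} with $y=x$ yield
$\int_0^\infty s|F_x'(s)|\dd s\leq\sqrt2\,b\|x\|^2$. It remains to note that
$F_x(t)=-\int_t^\infty F_x'(s)\dd s$, so
\[
\sum_tw_tF_x(t)=-\int_0^\infty\Bigl(\sum_{t\leq s}w_t\Bigr)F_x'(s)\dd s.
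\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~4.4]{Wu}}]\label{thm:bessel}
Every system that is Bessel on $\N$ is Bessel on $T$ if and only if
$N_T(R)=O(R)$. In that case $K_T=\sup_{R>0}\#(T\cap(0,R])/R$ is finite, and a
Bessel bound $b$ on $\N$ gives the bound $b(\ind_T(0)+\sqrt2K_T)$ on $T$.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:test}. If $N_T(R)=O(R)$, then $K_T<\infty$ by
local finiteness. Apply Lemma~\ref{lem:variation} to
$w=\ind_{T\cap(0,M]}$, let $M\to\infty$, and use $F_x(0)\leq b\|x\|^2$.
\end{proof}

\subsection{The lower bound}

We use M\"untz's theorem in its classical form \cite[Section~4.2]{BE}: if
$0=t_0<t_1<\cdots$, $t_k\to\infty$, and $\sum_{k\geq1}1/t_k=\infty$, then the
functions $\lambda^{t_k}$ span a dense subspace of $C[0,1]$.

\begin{lemma}\label{lem:muntz}
Let $T$ satisfy \eqref{eq:linear}, let $Z\subset[0,\infty)$ be finite, and
let $\varepsilon>0$. There is $K=K(T,Z,\varepsilon)$ such that every system
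with $\|A\|\leq1$ satisfies
\[
Q_Z(x)\leq KQ_T(x)+\varepsilon\|C\|^2\|x\|^2,\qquad x\in H.
\]
\end{lemma}

\begin{proof}
By addition it suffices to treat $Z=\{s\}$. The increasing enumeration of $T$
has $t_0=0$ and $t_k\asymp k$. M\"untz's theorem therefore gives a finite sum
$\sum_{t\in T}c_t\lambda^t$ within $\sqrt{\varepsilon/2}$ of $\lambda^s$ on
$[0,1]$. Hence
\[
\|CA^sx\|\leq\sum_t|c_t|\,\|CA^tx\|+\sqrt{\varepsilon/2}\,\|C\|\|x\|.
\]
Squaring and using Cauchy--Schwarz gives the claim with
$K=2\sum_t|c_t|^2$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Suppose that $T_0\in\U$, $0\in T$, and $N_T(R)=dN_{T_0}(R)+o(R)$ with
$0<d<\infty$. Then $T\in\U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:test}, $T_0$ satisfies \eqref{eq:linear}, and hence so does
$T$. Fix a system with $\N$-bounds $(a,b)$. It is Bessel on $T$ by
Theorem~\ref{thm:bessel}, and it has a lower bound $\alpha>0$ on $T_0$.

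Given $\varepsilon>0$, choose $R>0$ such that
$|dN_{T_0}(s)-N_T(s)|\leq\varepsilon s$ for $s\geq R$. For any $M>R$, the
weights $w=(d\ind_{T_0}-\ind_T)\ind_{(R,M]}$ satisfy the hypothesis of
Lemma~\ref{lem:variation} with $\delta=2\varepsilon$. Letting $M\to\infty$,
we obtain for every unit vector $x$
\[
d\,Q_{T_0\cap(R,\infty)}(x)\leq Q_T(x)+3\varepsilon b.
\]
Lemma~\ref{lem:muntz} gives $Q_{T_0\cap[0,R]}(x)\leq KQ_T(x)+\varepsilon b$,
with $K$ independent of $x$. Together these yield
\[
d\alpha\leq d\,Q_{T_0}(x)\leq(1+dK)Q_T(x)+(d+3)\varepsilon b.
\]
Choosing $\varepsilon$ so that $(d+3)\varepsilon b=d\alpha/2$ gives a
positive lower bound on $T$.
\end{proof}

\begin{theorem}[{\cite[Theorems~4.10, 4.18 and Proposition~4.12]{Wu}}]
\label{thm:density}
Let $T$ and $T_0$ be time sets.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $d(T)$ exists in $[0,\infty]$, then $T\in\U$ if and only if $0\in T$
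and $0<d(T)<\infty$.
\item If $0\in T\cap T_0$ and $N_T(R)-N_{T_0}(R)=o(R)$, then $T\in\U$ if and
only if $T_0\in\U$.
\item If $T_0\subset T$ and $T_0$ has positive finite natural density, then
$T\in\U$ if and only if $0\in T$ and $N_T(R)=O(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (i) and (iii) is Lemma~\ref{lem:test}.
Proposition~\ref{prop:comparison} with reference set $\N$ gives sufficiency
in (i), and with $d=1$ it gives (ii). In (iii), the subset $T_0\cup\{0\}$ of
$T$ is universal by (i) and supplies the lower bound, while
Theorem~\ref{thm:bessel} supplies the upper bound.
\end{proof}

\section{Commuting systems, clustered times, and fixed spectral counts}
\label{sec:linear}

We now determine what follows from \eqref{eq:linear} alone. By local
finiteness, this condition is equivalent to the existence of $c_1,c_2>0$ with
\begin{equation}\label{eq:linear-all}
c_1(1+R)\leq N_T(R)\leq c_2(1+R),\qquad R\geq0.
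\end{equation}

\subsection{Commuting systems}

\begin{theorem}[{\cite[Theorem~3.3]{Wu}}]\label{thm:commuting}
Exact observability passes from $\N$ to $T$ for all systems with
$[A,C^*C]=0$ if and only if \eqref{eq:linear} holds.
\end{theorem}

\begin{proof}
The system of Lemma~\ref{lem:test} commutes, which gives necessity. Assume
\eqref{eq:linear-all}. For $z=\e^{-u}$ with $u>0$,
\[
\sum_{t\in T}z^t\geq\frac{N_T(1/u)}{\e}
\geq\frac{c_1}{\e}\Bigl(1+\frac1u\Bigr)\geq\frac{c_1}{\e}\sum_{n\geq0}z^n.
\]
The outer inequality also holds at $z=0$, since $c_1\leq1$. For a commuting
system, $F_x(t)=\langle A^{2t}y,y\rangle$ with $y=(C^*C)^{1/2}x$. If the
system is exactly observable on $\N$, Lemma~\ref{lem:stein} and the spectral
theorem give $Q_T\geq(c_1/\e)Q_\N$. Theorem~\ref{thm:bessel} gives the upper
bound.
\end{proof}

\subsection{The clustered obstruction}

For $\gamma\geq1$ let
\[
T_\gamma=\{0\}\cup\bigcup_{m\geq0}
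\{\gamma16^m+\ell\,16^{-2m}:1\leq\ell\leq16^m\}.
\]
The $m$th cluster consists of $16^m$ points of
$(\gamma16^m,\gamma16^m+16^{-m}]$, so $T_\gamma$ satisfies \eqref{eq:linear}.
The set in \cite[Theorems~3.6 and~7.2]{Wu} is $T_\gamma$ with $\gamma$ a zero
of an auxiliary series. We show that every $\gamma\geq1$ works, with one
explicit orbit.

Let $(e_k)_{k\geq1}$ be the standard basis of $\ell^2$, and define
\begin{equation}\label{eq:model}
\lambda_k=\frac{1-9^{-k}}{1+9^{-k}},\qquad
g_j=\frac2{3^j+3^{-j}},\qquad
Ae_k=\lambda_ke_k,\qquad g=\sum_{k\geq1}g_ke_k.
\end{equation}
Then $\|g\|\leq1$ and $9^{-k}\leq-\log\lambda_k\leq3\cdot9^{-k}$. Put
$Cx=\langle x,g\rangle$. That $\{A^ng\}_{n\in\N}$ is a frame is a case of the
characterization in \cite{ACMT}. We verify it directly by the classical
positivity argument for convex sequences \cite[Section~I.4]{Katznelson}.

\begin{lemma}\label{lem:model}
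The system defined by \eqref{eq:model} has $\N$-bounds $(4/205,3)$.
\end{lemma}

\begin{proof}
Since $g_kg_l/(1-\lambda_k\lambda_l)=g_{|k-l|}$, for finitely supported $x$
we have $Q_\N(x)=\sum_{k,l}g_{|k-l|}x_k\overline{x_l}$. The row sums of this
symmetric matrix are at most $3$, which gives the upper bound. Put
$\delta_n=g_{n-1}-2g_n+g_{n+1}$. Then $\delta_1=4/205$, and $\delta_n>0$ for
$n\geq2$ because $g_{n-1}\geq2g_n$. Telescoping twice gives
\[
g_{|k-l|}=\sum_{n\geq1}\delta_n\,(n-|k-l|)_+.
\]
The matrix $[(n-|k-l|)_+]$ is the Gram matrix of the functions
$\ind_{[k,k+n]}$ in $L^2(\mathbb R)$, and for $n=1$ it is the identity. Hence
$Q_\N(x)\geq\delta_1\|x\|^2$.
\end{proof}

\begin{theorem}\label{thm:cluster}
For every $\gamma\geq1$, the family $\{A^tg\}_{t\in T_\gamma}$ defined by
\eqref{eq:model} is Bessel but is not a frame. Thus $T_\gamma$ satisfies
\eqref{eq:linear} and is not universal.
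\end{theorem}

\begin{proof}
The Bessel property follows from Lemma~\ref{lem:model} and
Theorem~\ref{thm:bessel}. For $n\geq1$, the space
$V_n=\spn\{e_n,\ldots,e_{6n+1}\}$ has dimension $5n+2$. It therefore contains
a unit vector $x$ for which $f(t)=CA^tx$ satisfies the $5n+1$ linear
equations
\[
f(0)=0,\qquad f(\gamma16^m)=0\quad(0\leq m<5n).
\]
The bounds on $-\log\lambda_k$ give
\[
|f'(t)|\leq3\cdot9^{-n},\qquad |f(t)|\leq\exp(-9^{-6n-1}t),\qquad t\geq0.
\]
For $m<5n$, the first estimate gives $|f|\leq3\cdot9^{-n}16^{-m}$ on the
$m$th cluster. For $m\geq5n$, use the second estimate with $t\geq16^m$ and
$9^{6n}\leq14^{5n}\leq14^m$. Summing over the clusters,
\[
Q_{T_\gamma}(x)\leq9\cdot81^{-n}\sum_{m<5n}16^{-m}
+\sum_{m\geq5n}16^m\exp\bigl(-\tfrac29(8/7)^m\bigr)=O(81^{-n}).
\]
Hence there is no positive lower bound.
\end{proof}

\begin{remark}\label{rem:rate}
The restriction of the system to $V_n$ has $5n+2$ spectral values and
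$\N$-bounds $(4/205,3)$. For these fixed bounds, the best lower bound on
$T_\gamma$ common to all systems with at most $p$ spectral values therefore
tends to zero at least exponentially in $p$. Also, the direct sum of $m$
copies of \eqref{eq:model} gives a counterexample with $m$ generating orbits.
Its eigenvalues have multiplicity $m$, so fewer orbits cannot be complete.
\end{remark}

\subsection{A fixed number of spectral values}

A sum of boundedly many nonincreasing exponentials can be extrapolated
forward in time, with a constant that does not depend on the exponents.

\begin{lemma}\label{lem:extrapolation}
Let $\varphi(t)=\sum_{i=1}^py_i\e^{-h_it}$ with $y_i\in\mathbb R$ and
$h_i\geq0$. Put $P=2^{p-1}$, and suppose that $t_1<\cdots<t_P\leq s$,
$t_{i+1}-t_i\geq\delta>0$, and $s-t_1\leq\Delta$. Then
\[
|\varphi(s)|\leq\Lambda^{p-1}\max_i|\varphi(t_i)|,\qquad
\Lambda=1+2\Delta/\delta.
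\]
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=1$ being clear. Let $h_1$ be the
smallest exponent. Multiplication by $\e^{h_1(t-s)}$ preserves $\varphi(s)$
and does not increase any $|\varphi(t_i)|$, so we may assume $h_1=0$. Then
$\varphi'$ is a sum of the same kind with $p-1$ terms. Let
$M=\max_i|\varphi(t_i)|$. The mean value theorem gives $P/2$ points
$\xi_i\in(t_{2i-1},t_{2i})$ with $|\varphi'(\xi_i)|\leq2M/\delta$, and these
points are again $\delta$-separated. By induction,
$|\varphi'|\leq2M\Lambda^{p-2}/\delta$ on $[t_P,s]$. Therefore
$|\varphi(s)|\leq M+2M\Lambda^{p-2}\Delta/\delta\leq\Lambda^{p-1}M$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.7]{Wu}}]\label{thm:fixed}
Suppose that \eqref{eq:linear} holds, and fix $p\geq1$ and
$0<a\leq b<\infty$. Then the systems with $\N$-bounds $(a,b)$ and at most $p$
spectral values have common $T$-bounds. Conversely, if the one-dimensional
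systems with $\N$-bounds $(1,1)$ have common $T$-bounds, then
\eqref{eq:linear} holds.
\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{lem:test}, whose system is a direct sum
of such one-dimensional systems. Assume \eqref{eq:linear-all}.
Theorem~\ref{thm:bessel} gives a common upper bound.

Choose an integer $q\geq(2c_2+1)/c_1$. Each block $J_j=T\cap(q^j,q^{j+1}]$,
$j\geq0$, then has at least $q^j$ points. Put $P=2^{p-1}$, $R=q^{2P+1}$, and
$\Lambda=1+2Rq$. Fix a system as in the statement, a vector $x$, and
$j\geq0$. For $1\leq i\leq P$, let $t_i$ minimize $F_x$ on $J_{j+2i}$. These
points are $q^j$-separated, they do not exceed $Rq^j$, and
$F_x(t_i)\leq q^{-j}Q_{J_{j+2i}}(x)$.

For a unit vector $v\in Y$, the function
$\operatorname{Re}\langle CA^tx,v\rangle$ has the form required in
Lemma~\ref{lem:extrapolation} for $t>0$, since the eigenvalue $0$ contributes
nothing there. Apply the lemma with $\delta=q^j$ and $\Delta=Rq^{j+1}$, and
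take the supremum over $v$. For every integer $n\in(Rq^j,Rq^{j+1}]$ we obtain
\[
F_x(n)\leq\Lambda^{2p-2}q^{-j}\sum_{i=1}^PQ_{J_{j+2i}}(x).
\]
There are at most $Rq^{j+1}$ such integers. Summing over $n$ and $j$ gives
$\sum_{n>R}F_x(n)\leq K'Q_T(x)$ with $K'=PRq\Lambda^{2p-2}$. Now
Lemma~\ref{lem:muntz}, with $Z=\{0,1,\ldots,R\}$ and $\varepsilon=a/(2b)$,
yields
\[
a\|x\|^2\leq Q_\N(x)\leq(K+K')Q_T(x)+\frac a2\|x\|^2.
\]
The constants $K,K'$ depend only on $T,p,a,b$, so this is a common lower
bound.
\end{proof}

\end{document}
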